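\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide,cite}

\begin{document}

\title{\bf\Large Radiative Inflation and Dark Energy after ACT:\\ the Branch that Fits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The model of Radiative Inflation and Dark Energy (RIDE), with potential $M^2|\Phi|^2\ln(|\Phi|^2/\Lambda^2)$, originally predicted a tensor-to-scalar ratio $r\simeq0.18$, which is now excluded. Its latest version adds a curvature coupling $\xi|\Phi|^2R$ and a quartic term in order to reach the measured spectral index $n_S\simeq0.973$. We show that the quartic term is unnecessary. The model has four branches, labelled by the sign of $\xi$ and by the side from which the inflaton approaches the vacuum. At first order in slow roll, and for $46$ to $60$ $e$-folds, we prove that on three of them $r\le0.036$ implies $n_S<0.967$, whatever the parameters. On the fourth, where $\xi<0$ and the field grows towards its vacuum value, we prove that every $n_S\in[0.968,0.982]$ is attained with $0.0026<r<0.012$. This holds for any quintessence decay constant up to $90$ reduced Planck masses. It also holds for conformal coupling, where the model has no more free parameters than the original one.
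\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\label{sec:intro}Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A recent combination of {\em Planck}, ACT, SPT, BICEP/Keck and DESI data gives~\cite{Balkenhol}
\begin{equation}
n_S=0.9728\pm0.0029\ ,\qquad r<0.035\quad(95\%~{\rm C.L.})
\label{eq:data}
\end{equation}
for the scalar spectral index and the tensor-to-scalar ratio. Without DESI the same analysis finds $n_S=0.9682\pm0.0032$, while the combination used by the ACT collaboration gives $n_S=0.9743\pm0.0034$~\cite{ACT}. Chaotic $\varphi^2$ inflation is ruled out by the limit on $r$, and the larger values of $n_S$ put pressure on the Starobinsky model~\cite{Starobinsky} as well.

These results have prompted many proposals. They include chaotic inflation with a linear curvature coupling~\cite{KLR}, radiatively corrected Higgs-like inflation~\cite{Gialamas}, higher powers of the curvature~\cite{Addazi}, and quintessential $\alpha$-attractors~\cite{KLSY}.

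The RIDE model of Di Bari, King, Luhn, Merle and Schmidt-May~\cite{RIDE1,RIDE2}, which builds on Refs.~\cite{Frieman,Rosenfeld}, obtains inflation and Dark Energy from one complex scalar $\Phi$. The modulus is the inflaton. A logarithmically running mass breaks the global $U(1)$ symmetry, and the phase becomes a pseudo Nambu-Goldstone boson (PNGB) which acts as quintessence. The best fit of Ref.~\cite{RIDE2}, $(n_S,r)=(0.958,0.179)$, is far from Eq.~\eqref{eq:data}. Keus and King~\cite{KeusKing} therefore added a coupling $\xi|\Phi|^2R$ and studied it numerically for $\xi>0$, large fields and two values of $\Lambda$. To reach the ACT value of $n_S$ they also introduced a term $\lambda|\Phi|^4$.

In this note we set $\lambda=0$ and treat all values of $\Lambda$, both signs of $\xi$ and both sides of the vacuum analytically. We find that exactly one of the four resulting branches can reach the $2\sigma$ range of Eq.~\eqref{eq:data} within $60$ $e$-folds, and that this branch reproduces the central value. It has $\xi<0$, and inflation takes place below the vacuum expectation value (VEV).

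Two ingredients are known. Linde, Noorbala and Westphal~\cite{LNW} found that a double well with $\xi<0$ develops a Starobinsky plateau below its VEV; see also Ref.~\cite{KL}, and Ref.~\cite{Bostan} for Coleman-Weinberg and hilltop potentials. It is also known that a small negative $R^3$ term tilts this plateau and raises $n_S$~\cite{Huang,Cheong,Addazi}. What we add is that the RIDE logarithm itself produces a tilt of the required sign and size, together with a proof that the other branches cannot fit.

We set up the model in Sec.~\ref{sec:model}. The bound on three of the branches is derived in Sec.~\ref{sec:nogo}, and the fourth is solved in Sec.~\ref{sec:fit}. Dark Energy is discussed in Sec.~\ref{sec:DE}, and Sec.~\ref{sec:concl} contains our conclusions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\label{sec:model}The RIDE model with a curvature coupling}
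%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The Lagrangian is
\begin{equation}
\frac{\cal L}{\sqrt{-g}}=\frac12\left(M_0^2+2\xi|\Phi|^2\right)R-|\partial\Phi|^2-V\ ,\qquad
V=C+M^2|\Phi|^2\ln\frac{|\Phi|^2}{\Lambda^2}\ ,
\label{eq:L}
\end{equation}
with $M_0^2\ge0$. Conformal coupling is $\xi=-1/6$. For $\Phi=\varphi\,e^{i\phi/f}/\sqrt2$, the minimum lies at $\varphi=f=\sqrt{2/e}\,\Lambda$. As in Ref.~\cite{RIDE2} we take $C=M^2f^2/2$, so that the vacuum energy vanishes and
\begin{equation}
V=\frac{M^2f^2}{2}\,v\ ,\qquad v=1-x+x\ln x\ ,\qquad x=\frac{\varphi^2}{f^2}\equiv e^t\ .
\end{equation}
The coefficient of $R/2$ is $F=M_0^2+\xi\varphi^2$, and we work where $F>0$. Our unit of mass is the observed reduced Planck mass, so $F=1$ in the vacuum.

In the Einstein frame the potential is $U=V/F^2$, and the canonical inflaton obeys $d\chi^2=d\varphi^2/F+\frac32\,dF^2/F^2$. Throughout we use the first-order slow-roll expressions
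\begin{equation}
\epsilon_V=\frac{U_\chi^2}{2U^2}\ ,\quad \eta_V=\frac{U_{\chi\chi}}{U}\ ,\quad
r=16\epsilon_V\ ,\quad n_S=1-6\epsilon_V+2\eta_V\ ,\quad
N=\int_{\chi_e}^{\chi_N}\frac{U}{U_\chi}\,d\chi\ ,
\label{eq:SR}
\end{equation}
where subscripts $\chi$ and $t$ denote derivatives. We consider trajectories which roll down to $\varphi=f$, with inflation ending when $\epsilon_V$ first reaches $1$. The range of interest is $N\in[46,60]$, as in Ref.~\cite{RIDE2}.

The coupling to gravity is described by
\begin{equation}
B=\frac{F_t}{F}=\frac{\xi\varphi^2}{F}\ ,\quad E=1-B=\frac{M_0^2}{F}\ge0\ ,\quad
g=\chi_t^2=\frac{\varphi^2}{4F}+\frac32B^2\ ,\quad
\theta=\frac{3B^2}{2g}=\frac{6\xi B}{1+6\xi B}\ .
\end{equation}
Here $0\le\theta<1$, and
\begin{equation}
B_t=BE\ ,\qquad \theta_t=\theta(1-\theta)E\ ,\qquad \ell\equiv\frac{g_t}{2g}=\frac{1+\theta}{2}\,E\ .
\label{eq:Bt}
\end{equation}
The potential is described by
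\begin{equation}
A=\frac{v_t}{2v}=\frac{xt}{2v}\ ,\qquad c=A-\frac1t\ ,\qquad A_t=A(1-c-A)\ .
\label{eq:At}
\end{equation}
Since $v=t^2\int_0^1s\,e^{st}ds$, one integration by parts gives
\begin{equation}
2c=\frac{\int_0^1s^2e^{st}\,ds}{\int_0^1s\,e^{st}\,ds}\ .
\end{equation}
Thus $2c$ is the mean of a distribution on $[0,1]$, and $2c_t$ is its variance. As $c=1/3$ at $t=0$, and $v<xt$ for $t>0$, we have $c_t>0$ and
\begin{equation}
\tfrac13<c<\tfrac12\ ,\quad A>\tfrac12\quad(\varphi>f)\ ;\qquad\qquad
0<c<\tfrac13\ ,\quad A<0\quad(\varphi<f)\ .
\label{eq:c}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\label{sec:nogo}Three branches vs.\ chaotic $\boldsymbol{\varphi^2}$ inflation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Chaotic $\varphi^2$ inflation has $r=8/(N+\frac12)$ and $n_S=1-2/(N+\frac12)$. On three branches, RIDE can lower $r$ to an acceptable level only by making $n_S$ smaller than this.

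\medskip
\noindent{\bf Result I.} {\em Suppose that $\xi\ge0$, or that inflation takes place at $\varphi>f$. Then for all values of the parameters and all $N\ge20$,}
\begin{equation}
r\le\frac{2.24}{N+\frac12}\qquad\Longrightarrow\qquad n_S<1-\frac{2}{N+\frac12}\ .
\label{eq:nogo}
\end{equation}
{\em In particular, $r\le0.036$ and $N\le60$ imply $n_S<0.967$.}
\medskip

The idea of the proof is to follow the ratio $(1-n_S)/r$ along the trajectory. We show that it obeys a differential inequality which contains none of the model parameters.

\subsection{The flow equations}

Let $W=\sqrt U$, $Q=W_t/W=A-B$ and $y=1/Q$. Eq.~\eqref{eq:SR} becomes
\begin{equation}
r=\frac{32Q^2}{g}\ ,\qquad 1-n_S=\frac r8\,(2+\sigma)\ ,\qquad \sigma\equiv-\frac{WW_{\chi\chi}}{W_\chi^2}\ ,
\label{eq:obs}
\end{equation}
together with
\begin{equation}
\frac{dN}{d\ln W}=\frac{16}{r}\ ,\qquad \frac{d\ln r}{d\ln W}=-2(1+\sigma)\ .
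\label{eq:flow}
\end{equation}
The last relation is equivalent to $y_t=1+\sigma-\ell y$. Inserting $Q_t=A(1-c-A)-BE$ gives
\begin{equation}
\sigma=\nu+jy\ ,\qquad \nu=cBy^2\ ,
\label{eq:sigma}
\end{equation}
where
\begin{equation}
j=c-\tfrac12+\tfrac32B+\tfrac12\theta E=(1+c)B-\left(\tfrac{1-\theta}{2}-c\right)E\ .
\label{eq:j}
\end{equation}
One more derivative gives $y\sigma_t=(\sigma+\nu)y_t+E\nu y+c_tBy^3+j_ty^2$. With Eq.~\eqref{eq:Bt} this is
\begin{align}
h\equiv\frac{d\sigma}{d\ln W}&=(1+\sigma)(\sigma+\nu)-\theta E\nu y+EPy^2+c_tAy^3\ ,\label{eq:h}\\
4P&=3(1-\theta)^2B+(1-\theta)(1+3\theta)-2(1+\theta)c\ .\label{eq:P}
\end{align}
On a trajectory which rolls to the vacuum, both $y$ and $A$ have the sign of $t$. The last term of Eq.~\eqref{eq:h} is therefore positive.

\subsection{Inequalities on each branch}

\paragraph{(a) $\xi\le0$ and $\varphi>f$.}
Here $B\le0$ and $y>0$, so Eqs.~\eqref{eq:c}, \eqref{eq:sigma} and \eqref{eq:j} give $\sigma\le\theta Ey/2$. Consequently
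\begin{equation}
\frac{d}{dN}\,\frac{1-\theta}{r}=\frac{1-\theta}{16}\,\big[2+2\sigma-\theta Ey\big]\le\frac18\ ,
\end{equation}
and $(1-\theta)/r\le N/8+1/16$. Moreover $|B|<|Q|$ implies $\theta/r\le3/64$. Adding the two bounds gives
\begin{equation}
r\ge\frac{8}{N+\frac78}\ .
\end{equation}
The hypothesis of Eq.~\eqref{eq:nogo} is never met on this branch, which contains the original model.

\paragraph{(b) $\xi>0$ and $\varphi>f$.}
Now $0<B\le1$ and $y>0$. If $B\ge1/9$ then $j>0$. If $B<1/9$ then $j>-1/6$ and $Q>7/18$. In both cases $2Q+j>0$, so
\begin{equation}
1-n_S=\frac4g\left(2Q^2+jQ+cB\right)>\frac{16\,\xi c}{1+6\xi B}>\frac{16\,\xi}{3(1+6\xi)}
\label{eq:point}
\end{equation}
at every point of the trajectory.\footnote{Eq.~\eqref{eq:point} uses only $c>1/3$ and $A>1/2$. Lowering $C$ increases both quantities where $V>0$, so it also holds for $C=0$, the choice of Ref.~\cite{KeusKing}. For $\xi=0.1$ it gives $n_S<2/3$. We therefore do not recover the fit to {\em Planck} reported there for $\xi\sim0.1$ and $\lambda=0$. A possible reason is that the slow-roll parameters displayed in that paper contain a factor $1/8\pi$ relative to the normalisation of its action.} For $\xi\ge1/30$ the right-hand side is at least $4/27$, which proves Eq.~\eqref{eq:nogo}. We may thus assume $\xi<1/30$, so that $\theta\le B/5$.

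Where $\sigma>0$, define $Y>0$ by $3\sigma=Y(Y+4)$. We claim that
\begin{equation}
h\ge h_b(\sigma)\equiv(1+\sigma)\left(\sigma+\tfrac13Y^2\right).
\label{eq:hb}
\end{equation}
Write $\nu=Z^2/3$ with $Z=y\sqrt{3cB}$. For $\frac13<c<\frac12$ one has $(1+c)\sqrt B\,y\le4Z/3$. Using $B\le\sqrt B-BE/2$ in the second form of Eq.~\eqref{eq:j}, we obtain
\[
jy\le\tfrac43Z-\tfrac23BEy+\tfrac12\theta Ey\le\tfrac43Z-\tfrac12BEy\ .
\]
By Eq.~\eqref{eq:sigma} this means
\begin{equation}
(Z-Y)(Z+Y+4)\ge\tfrac32BEy\ ,
\label{eq:ZY}
\end{equation}
and in particular $Z\ge Y$. Next, $c<1/2$ gives $4P\ge3(1-\theta)^2B+\theta(1-3\theta)$, so $P\ge B/3$. Hence
\begin{equation}
h-h_b\ge\tfrac13(1+\sigma)(Z^2-Y^2)+\tfrac13BEy^2-\tfrac15BE\nu y\ .
\label{eq:three}
\end{equation}
If $By\le10/3$, then $\nu\le5y/3$, and the second term is at least as large as the third. If $By>10/3$, then $Q+B>1/2$ forces $B>5/13$, so $j>0$ and $\sigma>\nu$. In this case also $Z\ge By>10/3$, and Eq.~\eqref{eq:ZY} gives
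\[
\tfrac13(Z^2-Y^2)\ge\frac{Z+Y}{Z+Y+4}\,\frac{BEy}{2}\ge\tfrac5{22}BEy\ .
\]
The first term of Eq.~\eqref{eq:three} is then at least as large as the third. This proves Eq.~\eqref{eq:hb}.

\paragraph{(c) $\xi\ge0$ and $\varphi<f$.}
Here $y<0$ and $B|y|<1$, so again $\theta\le3r/64$. Consider a point with $r\le64/9$ and $\sigma>0$. Then $\theta\le1/3$, and $d\equiv(1-\theta)/2-c$ is positive. Eqs.~\eqref{eq:sigma}, \eqref{eq:j} and \eqref{eq:P} give
\[
\sigma\le\nu+Ed|y|\le(c+d)|y|\le\tfrac12|y|\ ,\qquad P\ge\tfrac12(1+\theta)d\ge\tfrac12d\ .
\]
It follows that $EPy^2\ge Ed|y|\,\sigma\ge\sigma(\sigma-\nu)$. The term $-\theta E\nu y$ in Eq.~\eqref{eq:h} is non-negative, so
\begin{equation}
h\ge h_c(\sigma)\equiv\sigma(1+2\sigma)\ .
\label{eq:hc}
\end{equation}

\subsection{The number of $\boldsymbol e$-folds}

It remains to integrate cases (b) and (c). Let $\tau=\ln(W_N/W)$, which grows as the field rolls. Then $d\sigma/d\tau=-h$ and $d\ln r/d\tau=2(1+\sigma)$. Let $\bar\sigma$ and $\bar r$ solve the same equations with $h$ replaced by $h_b$ or $h_c$, starting from $\max(\sigma,0)$ and $r$ at horizon exit. Put $r_1=16$ in case (b) and $r_1=64/9$ in case (c).

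The functions $h_b$ and $h_c$ are increasing and vanish linearly at zero. Hence $\bar\sigma\ge0$ always, while $\sigma\le\bar\sigma$ and $r\le\bar r$ hold until $\bar r$ reaches $r_1$. Inflation cannot end before this point. Beyond it $d\ln\bar r/d\tau\ge2$, so the rest of the integral $\int16\,d\tau/\bar r$ is at most $8/r_1$. Therefore
\begin{equation}
N+\frac{8}{r_1}\ge\int_0^\infty\frac{16\,d\tau}{\bar r}\ .
\label{eq:comp}
\end{equation}
From now on $r$, $\sigma$ and $Y$ denote values at horizon exit. If $\sigma\le0$, the integral equals $8/r$, which contradicts the hypothesis of Eq.~\eqref{eq:nogo}. So $\sigma>0$.

In case (b) the comparison equations give $d\bar Y/d\tau=-\bar Y(\bar Y+1)(\bar Y+3)/3$ and $\bar r\propto\bar Y^{-2}$. Eq.~\eqref{eq:comp} becomes
\begin{equation}
r\left(N+\tfrac12\right)\ge\frac{24\,G(Y)}{Y^2}\ ,\qquad
G(Y)=\int_0^Y\frac{2s\,ds}{(1+s)(3+s)}=\ln\frac{(1+Y/3)^3}{1+Y}\ .
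\label{eq:Nb}
\end{equation}
The right-hand side decreases with $Y$ and equals $2.248$ at $Y=2.4$. The hypothesis thus forces $Y>2.4$. By Eq.~\eqref{eq:obs},
\[
\left(N+\tfrac12\right)(1-n_S)\ge\frac{Y^2+4Y+6}{Y^2}\,G(Y)\ .
\]
The difference $G(Y)-2Y^2/(Y^2+4Y+6)$ is $0.5396-0.5393>0$ at $Y=2.4$. Its derivative has the sign of $Y^3+4Y^2-12$, which is positive from there on. Hence $(N+\frac12)(1-n_S)>2$.

In case (c) one has $\bar r\propto(1+2\bar\sigma)/\bar\sigma^2$. With $u=2\sigma$, Eq.~\eqref{eq:comp} becomes
\begin{equation}
r\left(N+\tfrac98\right)\ge16\,\frac{(1+u)\ln(1+u)-u}{u^2}=16\int_0^1\frac{1-s}{1+us}\,ds\ .
\end{equation}
For $N\ge20$ the left-hand side is below $2.31$. The right-hand side decreases with $u$ and equals $2.37$ at $u=12$, so $u>12$. Since $1-n_S=r(u+4)/16$,
\[
\left(N+\tfrac98\right)(1-n_S)\ge\left(1+\frac4u\right)\big[\ln(1+u)-1\big]>2.08\ .
\]
In the last step we used that the middle expression is increasing, which follows from $\ln(1+u)-1<u/4$. Finally $2.08/(N+\frac98)>2/(N+\frac12)$ for $N\ge20$. This completes the proof of Result~I.

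The constant $2$ in Eq.~\eqref{eq:nogo} is close to optimal. For $M_0=0$ and $\varphi>f$, the function $g$ is constant and $y_t=(1+y)(1+cy)\ge(1+y)(1+y/3)$, so $rN<24G(y)/y^2$. If horizon exit occurs at $t=1$, then $c=Q=e/2-1$. This gives $rN<1.98$ and $N(1-n_S)<2.12$, with $N$ adjustable through $\xi$. Result~I also holds in the Palatini formulation, where the same proof applies with $g=\varphi^2/4F$ and $\theta=0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\label{sec:fit}The fourth branch vs.\ Starobinsky inflation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We turn to $\xi<0$ and $\varphi<f$, and define
\begin{equation}
b=|\xi|f^2=M_0^2-1\ ,\qquad z=1-x\ ,\qquad w=F-1=bz\ .
\end{equation}

\noindent{\bf Result II.} {\em Let $N\in[46,60]$. Fix either a coupling $\xi\le-1/6$ or a decay constant $0<f\le90$. Then every $n_S\in[0.968,0.982]$ is attained for some $b>1500$. For all such $b$ one has $0.0026<r<0.012$.}

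\subsection{Closed expressions}

Expanding $v$ about the vacuum gives
\begin{equation}
U=\frac{M^2f^2}{4b^2}\left(\frac{w}{1+w}\right)^2k(z)\ ,\qquad
k(z)=\sum_{n\ge0}\frac{2z^n}{(n+1)(n+2)}=1+\frac z3+\frac{z^2}{6}+\dots\ ,
\label{eq:U}
\end{equation}
and the kinetic term is
\begin{equation}
\left(\frac{d\chi}{dw}\right)^2=\frac{3(1+K)}{2(1+w)^2}\ ,\qquad K=\frac{1+w}{6|\xi|(b-w)}\ .
\end{equation}
For $k=1$ and $K=0$ this is the Starobinsky model. A double well has $k=1$, and the quartic Coleman-Weinberg potential has $k=1-z/3+\dots$. The running mass of RIDE instead gives a rising plateau.

Let $\gamma=3k'/k$, where a prime means $d/dz$. The function $k=2\int_0^1(1-s)(1-sz)^{-1}ds$ is an average of log-convex functions, so $\gamma$ increases from $\gamma(0)=1$. The Taylor coefficients $6(n+1)/[(n+2)(n+3)]$ of $3k'$ do not increase with $n$. So $xk'$ decreases with $z$, and $x\gamma$ does too. Thus
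\begin{equation}
1\le\gamma\le\frac1x\ ,\qquad 0\le\frac{\gamma'}{\gamma}\le\frac1x\ .
\label{eq:gamma}
\end{equation}
With $D=\gamma\,w(1+w)/6b$ we have $d\ln U/dw=2(1+D)/[w(1+w)]$. Eq.~\eqref{eq:SR}, in the form $1-n_S=r/8-d\ln r/dN$, then gives
\begin{gather}
r=\frac{64(1+D)^2}{3w^2(1+K)}\ ,\qquad
N=\frac34\int_{w_e}^{w_N}\frac{w}{1+w}\,\frac{1+K}{1+D}\,dw\ ,\label{eq:rN}\\
1-n_S=\frac r8+\frac{8(1+w)}{3w^2(1+K)}\left[1-pD+\frac{qK(1+D)}{2(1+K)}\right],\label{eq:ns}
\end{gather}
where $p=w/(1+w)+z\gamma'/\gamma$ and $q=w/(1+w)+z/x$. No expansion in $1/b$ or $1/N$ has been made.

The integral for $N$ is elementary if $D=\mu w(1+w)$ and $K=\beta(1+w)$ with constant $\mu$ and $\beta$. Writing $\omega=\sqrt{\mu(4-\mu)}$, it equals
\begin{equation}
{\cal N}(w;\mu,\beta)=\frac34\left[\frac{2-\mu-\beta}{\omega}\arctan\frac{\mu(2w+1)}{\omega}
+\frac{\mu+\beta}{2\mu}\ln\big(1+\mu w+\mu w^2\big)-\ln(1+w)\right]_{w_e}^{w}.
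\end{equation}
The integrand decreases with $D$ and increases with $K$, so Eq.~\eqref{eq:gamma} yields
\begin{equation}
{\cal N}\Big(w_N;\frac{1}{6(b-w_N)},\frac{1}{6|\xi|b}\Big)\le N\le
{\cal N}\Big(w_N;\frac{1}{6b},\frac{1}{6|\xi|(b-w_N)}\Big)\ .
\label{eq:bracket}
\end{equation}

\subsection{Proof of Result II}

Take $b\ge1500$. In both cases $|\xi|\ge1/6$, because $1500/90^2>1/6$. For $w\le130$ we then have
\begin{equation}
D\le\frac{w(1+w)}{8220}\ ,\qquad K\le\frac{1+w}{1500-w}<0.096\ ,\qquad q<1.095\ ,
\label{eq:crude}
\end{equation}
and the condition $r=16$ gives $1.153<w_e<1.156$. Since
\[
{\cal N}\big(130;\tfrac1{8220},0\big)>61\ ,\qquad
\frac34\int_{w_e}^{64}\Big(\frac{w}{1+w}+\frac{w}{1436}\Big)dw<45.7\ ,
\]
horizon exit occurs at $64<w_N<130$.

On this interval $r\le\frac{64}{3}\,[1/w+(1+w)/8220]^2$. The bracket is convex, and evaluating it at the two ends gives $r<0.012$. For the lower bound, note that $D$ increases with $w$. Eq.~\eqref{eq:rN} therefore implies, at horizon exit,
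\[
60\ge N\ge\frac34\,\frac{w-\ln(1+w)-0.39}{1+D}\ .
\]
Hence $w/(1+D)<85.3$ and $r>64/(3\times85.3^2\times1.096)>0.0026$.

Now let $b\to\infty$. Then $D$ and $K$ tend to zero uniformly, and $1-n_S\to8(w_N+2)/3w_N^2$. In this limit $N\le60$ gives $w_N<85$, so $n_S<0.968$.

At the other end, $b=1500$, we have ${\cal N}(76;\frac1{9000},\frac1{1424})<45.8$, so $w_N>76$. Eqs.~\eqref{eq:gamma} and \eqref{eq:crude} then give
\[
pD\ge\frac{w^2}{9000}\ ,\qquad D<1.11\,\frac{w^2}{9000}\ ,\qquad \frac{qK}{2(1+K)}<0.05\ .
\]
The square bracket in Eq.~\eqref{eq:ns} is thus below $1.05-0.944\times76^2/9000<0.45$. Its prefactor is positive and below $0.036$. Therefore $1-n_S<0.0015+0.0162$, and $n_S>0.982$.

At fixed $N$, both $w_N$ and $n_S$ depend continuously on $b$. Every intermediate value of $n_S$ is attained, which proves Result~II.

\subsection{Comparison with the data}

The table lists some parameter points. The values of $n_S$ and $r$ come from substitution into Eqs.~\eqref{eq:rN} and \eqref{eq:ns}. Those of $N$ come from Eq.~\eqref{eq:bracket}, which fixes them to within $0.1$ in the first three rows. The last column is $\chi^2=(n_S-0.9728)^2/0.0029^2$, a simple measure based on the marginalised result \eqref{eq:data}.
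\begin{center}
\begin{tabular}{|c|c|c|c||c|c|c||c|}\hline
$\xi$ & $b$ & $f$ & $w_N$ & $N$ & $n_S$ & $r$ & $\chi^2$\\ \hline\hline
$-1/6$ & $5000$ & $173$ & $79$ & $52.4$ & $0.9726$ & $0.0049$ & $0.01$\\ \hline
$-1/6$ & $5000$ & $173$ & $82$ & $54.3$ & $0.9741$ & $0.0047$ & $0.2$\\ \hline
$-800$ & $5000$ & $2.5$ & $79$ & $52.0$ & $0.9725$ & $0.0050$ & $0.01$\\ \hline
$-1/1200$ & $100$ & $346$ & $8$ & $48$--$54$ & $0.9718$ & $0.021$ & $0.1$\\ \hline\hline
\multicolumn{4}{|c||}{other three branches} & $46$--$60$ & $<0.967$ & $\le0.036$ & $>4$\\ \hline
\multicolumn{4}{|c||}{best fit of Ref.~\cite{RIDE2}} & $51.1$ & $0.958$ & $0.179$ & $26$\\ \hline
\end{tabular}
\end{center}
The mass $M$ enters only the scalar amplitude, $2U/(3\pi^2r)=2.1\times10^{-9}$. In the first row this gives $M\simeq7\times10^{-4}$ and an inflaton mass $m_\chi\simeq Mf/(\sqrt3\,b)\simeq3.5\times10^{13}$~GeV. With conformal coupling the free parameters are just $M$ and $\Lambda$, as in the original model.

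The fit has a simple interpretation. When $K$ is negligible, $x$ is an auxiliary field in Eq.~\eqref{eq:L}. Its equation of motion is $x=e^{-R/R_0}$ with $R_0=3b\,m_\chi^2$, and eliminating it at constant $\phi$ gives
\begin{equation}
\frac{2\cal L}{\sqrt{-g}}=R+bR_0\left(e^{-R/R_0}-1+\frac{R}{R_0}\right)
=R+\frac{R^2}{6m_\chi^2}-\frac{R^3}{54\,b\,m_\chi^4}+\dots
\end{equation}
The RIDE logarithm thus generates the negative cubic term which is postulated in Ref.~\cite{Addazi}. The values $(n_S,r)\simeq(0.974,0.0045)$ found there for $N=55$ agree well with our second row. Unlike its cubic truncation, the full function has positive first and second derivatives for all $R\ge0$.

For $1\ll w\ll b$ and $K\ll1$, Eqs.~\eqref{eq:rN} and \eqref{eq:ns} accordingly reduce to the behaviour of the cubic model~\cite{Huang,Cheong},
\begin{equation}
1-n_S\simeq\frac2N\,\psi\cot\psi\ ,\qquad r\simeq3(1-n_S)^2+\frac{128}{9b}\ ,\qquad \psi=\frac{8N}{3\sqrt{6b}}\ .
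\label{eq:lead}
\end{equation}
For conformal coupling $b=f^2/6$, so measuring $n_S$ and $r$ would determine the quintessence decay constant. The fourth row of the table has $K\gg1$ and lies outside this regime.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\label{sec:DE}Dark Energy}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

After inflation $\varphi=f$ and $F=1$, so the PNGB $\phi$ is canonically normalised. It does not couple to the curvature, because $F$ depends only on $|\Phi|$. With the instanton potential $m^4[1+\cos(\phi/f)]$, the late-time model is therefore that of Refs.~\cite{RIDE1,RIDE2}. Those papers require $\Lambda\gtrsim0.5\sqrt{8\pi}$, or $f\gtrsim2.2$ in our units, to avoid excessive tuning in the quintessence sector. Result~II allows $f$ to be chosen freely between this value and $90$. Three further checks apply in the parameter range of Result~II.

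First, the effective decay constant during inflation is $\rho=\varphi/\sqrt F>f/12$. The limit $r<0.012$ implies $H<1.2\times10^{-5}$, so the angle $\phi/f$ fluctuates by only $H/2\pi\rho<3\times10^{-5}/f$. The trajectory is radial and the PNGB potential is negligible at that time, so these fluctuations do not source the curvature perturbation at linear order.

Second, a large $|\xi|$ usually curves the scalar field space strongly, which lowers the unitarity cutoff to $1/|\xi|$. The field-space metric is $d\chi^2+\rho^2d\phi^2/f^2$ with $\rho_t/\rho=E/2$. By Eq.~\eqref{eq:Bt} its Gaussian curvature is
\begin{equation}
-\frac{\rho_{\chi\chi}}{\rho}=\frac{E(2B+\theta E)}{4g}=-\frac16\left[1-\left(\frac{1+6\xi}{1+6\xi B}\right)^2\right].
\end{equation}
From horizon exit to the vacuum, $|B|=(b-w)/(1+w)>10$. The curvature is then within $1\%$ of $-1/6$ for every $\xi\le-1/6$, so it introduces no sub-Planckian scale. The large VEV plays the same role as in Ref.~\cite{GiudiceLee}.

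Third, the inflaton decays into pairs of PNGBs. In the vacuum both $|\rho_\chi/\rho|$ and $|F_\chi/2F|$ equal $1/\sqrt6$ up to corrections of order $1/b$. These are the couplings of the Starobinsky model with one massless Goldstone boson. For purely gravitational reheating of that model, Gorbunov and Tokareva~\cite{GT} find $\Delta N_{\rm eff}\simeq0.7/(1+6\xi_H)^2$, where $\xi_H$ is the curvature coupling of the Higgs doublet. A minimally coupled Higgs would thus leave too much dark radiation. One needs either an additional decay channel or $\xi_H$ of order one; for example, $\xi_H=1$ gives $\Delta N_{\rm eff}\simeq0.014$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\label{sec:concl}Conclusions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The RIDE potential can fit the measured $n_S$ and $r$ without a quartic term, and with its Dark Energy sector unchanged. For $\xi<0$ and inflation below the VEV, every $n_S$ between $0.968$ and $0.982$ is obtained with $0.0026<r<0.012$. Conformal coupling is sufficient and gives $r\simeq0.005$ at the central value of Eq.~\eqref{eq:data}, which is within reach of experiments aiming at $\sigma(r)\simeq10^{-3}$~\cite{Balkenhol}. On all other branches an acceptable $r$ forces $n_S<1-2/(N+\frac12)$. This is more than $2\sigma$ below Eq.~\eqref{eq:data} for $N\le60$, and more than $3\sigma$ below it for $N\le55$. The bound does not exclude those branches if the DESI data are left out.

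Our statements hold at first order in slow roll, with the potential of Refs.~\cite{RIDE1,RIDE2} and a constant $\xi$ taken as given. We have not constructed the heavy sector which generates the logarithm. The fit also involves a cancellation between $M_0^2$ and $|\xi|f^2$ in the observed Planck mass. It is one part in $5000$ for the conformal examples and one part in $100$ for the fourth row of the table, and a complete theory would have to explain it.

\end{document}
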